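\documentclass[12pt]{article}
\usepackage[a4paper, total={7in, 9in}]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\def\C{\mathcal{C}}
\def\D{\mathcal{D}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\HH{\mathcal{H}}
\def\M{\mathcal{M}}
\def\S{\mathcal{S}}
\def\U{\mathcal{U}}
\def\X{\mathcal{X}}
\def\P{\mathbb{P}}
\def\La{\mathrm{La}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Counting set systems that avoid a tree poset: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $P$ be a poset of height $k$ whose Hasse diagram is a tree. Balogh, Garcia and Wigal, and independently Jiang, Longbrake, Spiro and Yepremyan, proved that $2^{[n]}$ has $2^{(1+o(1))(k-1)\binom{n}{\lfloor n/2\rfloor}}$ subfamilies with no copy of $P$. We give a short, self-contained proof. The new ingredient is a minimum degree lemma, obtained by deleting sets of low degree from $k$ copies of a set system at once. It also yields Bukh's extremal theorem and the induced version of the count.\\

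\noindent \textbf{Keywords} Boolean Lattice, Tree Poset, Forbidden Subposet, Minimum Degree, Containers
\end{abstract}

\section{Introduction}

A \emph{copy} of a finite poset $P$ in a set system $\F\subseteq 2^{[n]}$ is an injection $\pi:P\to\F$ with $\pi(x)\subseteq\pi(y)$ whenever $x\le y$. The copy is \emph{induced} if $\pi(x)\subseteq\pi(y)$ holds only when $x\le y$. A set system with no (induced) copy of $P$ is \emph{(induced) $P$-free}. The \emph{Hasse diagram} of $P$ is the graph on $P$ whose edges are the pairs $x<y$ with no element strictly between them. When this graph is a tree, $P$ is called a \emph{tree poset}. The \emph{height} of $P$ is the largest number of elements in a chain. Throughout, $P$ is fixed, $n$ is large, implicit constants may depend on $P$, and
\[N:=\binom{n}{\lfloor n/2\rfloor}.\]

Katona and Tarj\'an \cite{KT} posed the problem of finding $\La(n,P)$, the maximum size of a $P$-free subfamily of $2^{[n]}$. Bukh \cite{Bukh} and Griggs and Lu \cite{GL} conjectured that a union of middle levels is always asymptotically optimal. This fails in general \cite{EIL}, even for the diamond \cite{Tompkins}, but it holds for trees.

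\begin{thm}[Bukh \cite{Bukh}]\label{thm:bukh}
Every tree poset $P$ of height $k$ satisfies $\La(n,P)=(1+O(1/n))(k-1)N$.
\end{thm}

Since $P$-freeness passes to subfamilies, there are at least $2^{\La(n,P)}$ $P$-free set systems. For the two-element chain, Kleitman \cite{Kleitman} showed that this exponent is asymptotically correct. Gerbner, Nagy, Patk\'os and Vizer \cite{GNPV} raised the counting problem for general $P$, and Patk\'os and Treglown \cite{PT} solved it for tree posets of radius at most two. Balogh, Garcia and Wigal then treated all tree posets. Our purpose is to give a short proof of their theorem.

\begin{thm}[Balogh, Garcia and Wigal \cite{BGW}]\label{thm:main}
For every tree poset $P$ of height $k$, there are
\[2^{(1+o(1))(k-1)N}\]
$P$-free subfamilies of $2^{[n]}$.
\end{thm}

Our proof gives $O(n^{-1/4}\log n)$ for the $o(1)$ term. With one more estimate it also gives the following strengthening, which was proved independently of \cite{BGW}.

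\begin{thm}[Jiang, Longbrake, Spiro and Yepremyan \cite{JLSY}]\label{thm:induced}
For every tree poset $P$ of height $k$, there are $2^{(1+o(1))(k-1)N}$ induced $P$-free subfamilies of $2^{[n]}$.
\end{thm}

Both earlier proofs build on Bukh's marked chains. In \cite{BGW}, the poset is enlarged to a graded one, its blow-ups are embedded chain by chain while bad marked chains are discarded, and a container algorithm is run in two phases. In \cite{JLSY}, a nested sequence of families of marked chains gives balanced supersaturation, to which the hypergraph container theorem is applied. For height two, Bukh \cite{Bukh} sketched an easier proof of Theorem~\ref{thm:bukh} that passes to a subgraph of large minimum degree. He turned to marked chains for want of a notion of minimum degree suited to larger heights.

Lemma~\ref{lem:core} supplies such a notion. We take $k$ copies of a set system and repeatedly delete, from one copy, a set that has little above it in the next copy or little below it in the previous one. If anything survives, then $P$ can be embedded greedily, one element at a time. If nothing survives, then the deletions split the set system into $k-1$ classes that behave almost like antichains. Given this lemma, one run of a container algorithm proves Theorem~\ref{thm:main}. The only facts we quote are standard estimates for binomial coefficients.

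The other ingredients have precedents. The random chain argument is Lubell's \cite{Lubell}. Measuring degrees by the probability that a random chain hits a family is an idea from \cite{Bukh,BJ,JLSY}. The partition into $k-1$ classes is in the spirit of Mirsky's theorem \cite{Mirsky} and of a two-part splitting used for certain posets of height three in \cite{GNPV}. The container algorithm is that of Patk\'os and Treglown \cite{PT}, which descends from Kleitman and Winston \cite{KW} and is also used in \cite{BGW}. We run it on the output of Lemma~\ref{lem:core} in place of a blow-up of $P$.

Section~\ref{sec:prel} contains the minimum degree lemma and the container lemma. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:main}. Section~\ref{sec:induced}, on which nothing else depends, proves Theorem~\ref{thm:induced}.

\section{Preliminaries}\label{sec:prel}

Let
\[\M:=\{A\subseteq[n]: \big||A|-n/2\big|\le n^{2/3}\}.\]
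As $n$ is large, the members of $\M$ have sizes between $n/3$ and $2n/3$. The next estimates follow, respectively, from Stirling's formula, from Hoeffding's inequality \cite{Hoeffding}, and from $(1+\alpha)^L\le e^{\alpha L}$.

\begin{prop}\label{prop:est}
We have $2^n=O(\sqrt n\,N)$ and $|2^{[n]}\setminus\M|\le 2^{n+1}e^{-2n^{1/3}}=O(N/n)$. Moreover, $\sum_{i\le\alpha L}\binom Li\le(e/\alpha)^{\alpha L}$ for every positive integer $L$ and every $0<\alpha\le1$.
\end{prop}

A tree poset of height one is a single point, and only the empty family avoids it. So from now on $P$ is a tree poset of height $k\ge2$ with $m$ elements. List them as $x_1,\dots,x_m$ in breadth-first order of the Hasse diagram. Each $x_j$ with $j\ge2$ then has exactly one earlier neighbor, its \emph{parent}, and every edge joins an element to its parent. Let $r(x)\in[k]$ be the largest size of a chain with top element $x$. Note that $x<y$ implies $r(x)<r(y)$.

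\subsection{Supersaturation tools}

Let $C$ be a uniformly random maximal chain in $2^{[n]}$. For every $A\subseteq[n]$ we have $\P(A\in C)=\binom{n}{|A|}^{-1}\ge 1/N$. For a set system $\X$, let $\X^+(A)$ and $\X^-(A)$ consist of the proper supersets and the proper subsets of $A$ in $\X$, respectively, and put
\[w_A(\X):=\P(C\cap\X\ne\emptyset\mid A\in C).\]
If $A,B\in\M$ and $B\subsetneq A$, then $w_A(\{B\})=\binom{|A|}{|B|}^{-1}\le 1/|A|\le 3/n$. Taking complements gives the same bound when $B\supsetneq A$. Hence, by the union bound,
\begin{equation}\label{eq:size}
|\X|\ge w_A(\X)\cdot n/3\qquad\text{for all } A\in\M \text{ and } \X\subseteq\M\setminus\{A\}.
\end{equation}

\begin{defi}
Let $\delta>0$. A \emph{$\delta$-core} of a set system $\S$ is a sequence $(\S_1,\dots,\S_k)$ of nonempty subfamilies of $\S$, not necessarily disjoint, such that for every $i\in[k]$ and every $A\in\S_i$,
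\[w_A\big(\S_{i+1}^+(A)\big)\ge\delta\ \text{ if } i<k,\qquad\text{and}\qquad w_A\big(\S_{i-1}^-(A)\big)\ge\delta\ \text{ if } i>1.\]
\end{defi}

\begin{lemma}\label{lem:core}
Let $0<\delta<1/2$. If $\S\subseteq2^{[n]}$ has no $\delta$-core, then $|\S|\le (k-1)N/(1-2\delta)$.
\end{lemma}

\begin{proof}
Start with $\S_1=\dots=\S_k=\S$ and apply the following rules, one deletion at a time, for as long as possible.
\begin{itemize}
\item[(U)] If $i<k$, $A\in\S_i$ and $w_A(\S_{i+1}^+(A))<\delta$, delete $A$ from $\S_i$.
\item[(D)] If $i>1$, $A\in\S_i$ and $w_A(\S_{i-1}^-(A))<\delta$, delete $A$ from $\S_i$.
\end{itemize}
If some $\S_i$ is nonempty at the end, then so are its neighbors in the sequence, since neither rule applies. Then all $k$ families are nonempty and they form a $\delta$-core, contrary to our assumption. So every $A\in\S$ is deleted from every $\S_i$.

The deletion of $A$ from $\S_1$ uses (U), and its deletion from $\S_k$ uses (D). Hence there is an $i\in[k-1]$ such that $A$ leaves $\S_i$ by (U) and leaves $\S_{i+1}$ by (D). Fix one such $i$, call it the \emph{color} of $A$, and define
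\begin{align*}
\U(A)&:=\S_{i+1}^+(A)\quad\text{at the moment $A$ leaves $\S_i$},\\
\D(A)&:=\S_{i}^-(A)\quad\text{at the moment $A$ leaves $\S_{i+1}$}.
\end{align*}
Let $E_A$ be the event that $C$ contains $A$ but no member of $\U(A)\cup\D(A)$. By the two rules, $w_A(\U(A))<\delta$ and $w_A(\D(A))<\delta$, so $\P(E_A)\ge(1-2\delta)/N$.

We claim that $E_A$ and $E_B$ are disjoint whenever $A\ne B$ have the same color $i$. This is clear if $A$ and $B$ are incomparable, so let $A\subsetneq B$. If $A$ leaves $\S_i$ before $B$ leaves $\S_{i+1}$, then $B\in\U(A)$. Otherwise $A\in\D(B)$. In both cases $E_A$ and $E_B$ cannot occur together. As there are $k-1$ colors,
\[|\S|\cdot\frac{1-2\delta}{N}\le\sum_{A\in\S}\P(E_A)\le k-1.\qedhere\]
\end{proof}

\begin{cor}\label{cor:degree}
Let $(\S_1,\dots,\S_k)$ be a $\delta$-core of a subfamily of $\M$, and let $1\le a<b\le k$. Then every member of $\S_a$ has at least $\delta n/3$ proper supersets in $\S_b$, and every member of $\S_b$ has at least $\delta n/3$ proper subsets in $\S_a$.
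\end{cor}

\begin{proof}
Given $A\in\S_a$, move up through the core one index at a time to a set $A'\in\S_{b-1}$ with $A'\supseteq A$. By \eqref{eq:size}, $|\S_b^+(A')|\ge\delta n/3$. The second assertion is symmetric.
\end{proof}

\begin{rem}
The upper bound in Theorem~\ref{thm:bukh} already follows. Take $\delta=3m/n$. In a $\delta$-core inside $\M$, Corollary~\ref{cor:degree} lets us map $x_1,x_2,\dots,x_m$ in turn to distinct sets, with $x_j$ going into $\S_{r(x_j)}$ and lying on the correct side of the image of its parent. So if $\F$ is $P$-free, then $\F\cap\M$ has no $\delta$-core, and $|\F|\le(k-1)N/(1-6m/n)+O(N/n)$.
\end{rem}

\subsection{Container tools}

We now attempt the same greedy embedding while uncovering an unknown $P$-free family $\F$. Every attempt must fail, and each failure rules out many sets for each member of $\F$ that it finds.

\begin{lemma}\label{lem:container}
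Let $0<\delta<1/2$ and $t=\delta n/3$. There is a collection $\C$ of pairs $(\HH,\G)$ of subfamilies of $\M$ with the following properties.
\begin{enumerate}[(i)]
\item Every $P$-free $\F\subseteq\M$ satisfies $\HH\subseteq\F\subseteq\HH\cup\G$ for some $(\HH,\G)\in\C$.
\item $|\G|\le(k-1)N/(1-2\delta)$ for every $(\HH,\G)\in\C$.
\item $|\C|\le\sum_{i\le m2^n/t}\binom{2^n}{i}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\F\subseteq\M$ be $P$-free. To \emph{test} a set is to ask whether it belongs to $\F$. The algorithm below never tests a set twice, and it makes all its choices according to orderings fixed in advance, independently of $\F$. It works in rounds. At the start of a round, let $\S$ be the family of untested members of $\M$.
\begin{enumerate}
\item If $\S$ has no $\delta$-core, stop. Output $(\HH,\G)$, where $\HH$ consists of the sets found to be in $\F$ so far and $\G=\S$.
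\item Otherwise choose a $\delta$-core $(\S_1,\dots,\S_k)$ of $\S$ and a set $A_1\in\S_{r(x_1)}$. Test $A_1$, and end the round if $A_1\notin\F$.
\item For $j=2,\dots,m$ in turn, do the following. Let $x_i$ be the parent of $x_j$. The \emph{candidates} for $x_j$ are the members of $\S_{r(x_j)}^+(A_i)$ if $x_i<x_j$, and of $\S_{r(x_j)}^-(A_i)$ if $x_i>x_j$. Test the untested candidates one by one until a member of $\F$ appears, and call it $A_j$. If none appears, end the round.
\end{enumerate}
Each round other than the last tests a new set, so the algorithm stops. Let $\C$ be the collection of its outputs over all $P$-free $\F\subseteq\M$. Then (i) is immediate, and (ii) follows from Lemma~\ref{lem:core}.

No round finds all of $A_1,\dots,A_m$. Indeed, these would be distinct members of $\F$, and the map $x_j\mapsto A_j$ would respect every edge of the Hasse diagram, so by transitivity it would be a copy of $P$. Thus a round with a positive answer ends only when all the candidates for some $x_j$ have been tested. There are at least $t$ of them by Corollary~\ref{cor:degree}, and all were untested when the round began. So at most $2^n/t$ rounds contain a positive answer, and each contains at most $m$ such answers.

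Record the answers in order as a binary word, with $1$ for a positive answer, and pad it with zeros to length $2^n$. This word has at most $m2^n/t$ ones. It determines $(\HH,\G)$, because each move of the algorithm, including the decision to stop, depends only on the earlier answers. This proves (iii).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The union of the levels $\lfloor n/2\rfloor,\dots,\lfloor n/2\rfloor+k-2$ of $2^{[n]}$ has $(1-O(1/n))(k-1)N$ members and no chain of $k$ sets. All its subfamilies are $P$-free, which gives the lower bound.

For the upper bound, apply Lemma~\ref{lem:container}. A $P$-free family $\F$ is determined by a pair $(\HH,\G)\in\C$ with $\HH\subseteq\F\cap\M\subseteq\HH\cup\G$, together with $\F\cap\G$ and $\F\setminus\M$. By Proposition~\ref{prop:est} with $L=2^n$ and $\alpha=m/t$, provided that $t\ge m$, the binary logarithm of the number of $P$-free families is therefore at most
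\begin{equation}\label{eq:count}
\frac{m2^n}{t}\log_2\frac{et}{m}+\frac{(k-1)N}{1-2\delta}+O(N/n).
\end{equation}
Take $\delta=n^{-1/4}$, so that $t=n^{3/4}/3$. Since $2^n=O(\sqrt n\,N)$, the quantity \eqref{eq:count} equals
\[\big(1+O(n^{-1/4}\log n)\big)(k-1)N,\]
and the theorem follows.\qed

\section{Proof of Theorem~\ref{thm:induced}}\label{sec:induced}

Fix $\delta\in(0,1/2)$ and let $n$ be large in terms of $\delta$ and $P$. We need a version of Corollary~\ref{cor:degree} that avoids unwanted comparabilities. The estimate used for this goes back to Boehnlein and Jiang \cite{BJ}.

\begin{lemma}\label{lem:induced}
Let $(\S_1,\dots,\S_k)$ be a $\delta$-core of a subfamily of $\M$, let $1\le a<b\le k$, and let $A\in\S_a$. Let $\X\subseteq\M$ consist of at most $m$ sets, none of which is a subset of $A$. Then at least $\delta^kn/6$ members of $\S_b^+(A)$ are incomparable with every member of $\X$.
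\end{lemma}

\begin{proof}
Conditioned on $A\in C$, the part of $C$ above $A$ arises by adding the elements of $[n]\setminus A$ in uniformly random order. With probability at least $\delta$ it meets $\S_{a+1}^+(A)$. From the first set at which it does so, it continues as a uniformly random chain above that set. Repeating this argument gives $w_A(\S_b^+(A))\ge\delta^{b-a}\ge\delta^k$.

Let $X\in\X$ and fix $z\in X\setminus A$. Suppose that $C$ contains a set $B\in\M^+(A)$ comparable with $X$. If $B\supseteq X$, then $z$ is among the first $2n^{2/3}$ elements added to $A$. If $B\subseteq X$, then $A\subseteq X$, so $|X\setminus A|\le2n^{2/3}$, and the first element added lies in $X\setminus A$. As $n-|A|\ge n/3$, each of these two cases has probability at most $6n^{-1/3}$. So the family $\mathcal{Y}$ of members of $\S_b^+(A)$ incomparable with all of $\X$ satisfies $w_A(\mathcal{Y})\ge\delta^k-12mn^{-1/3}\ge\delta^k/2$. Now apply \eqref{eq:size}.
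\end{proof}

Complementation preserves $\M$ and reverses cores, so the lemma also holds with subsets and supersets interchanged.

We run the algorithm of Lemma~\ref{lem:container} on an induced $P$-free family $\F\subseteq\M$, with fewer candidates in Step 3. Suppose that $A_1,\dots,A_{j-1}$ form an induced copy of the subposet $\{x_1,\dots,x_{j-1}\}$, and let $x_i$ be the parent of $x_j$. We describe the case $x_i<x_j$, the other being symmetric. Two elements of $P$ are comparable exactly when the path joining them in the Hasse diagram is monotone, and for $\ell<j$ the path from $x_\ell$ to $x_j$ ends with the edge $x_ix_j$. Hence $x_\ell<x_j$ if $x_\ell\le x_i$, and otherwise $x_\ell$ and $x_j$ are incomparable. Keep only the candidates that are incomparable with every member of
\[\X:=\{A_\ell:\ell<j,\ x_\ell\not\le x_i\}.\]
Each of them extends the induced copy to $x_j$. No member of $\X$ is a subset of $A_i$, so at least $\delta^kn/6$ candidates remain by Lemma~\ref{lem:induced}.

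Again no round can find all of $A_1,\dots,A_m$, and the rest of the proof of Lemma~\ref{lem:container} is unchanged. That lemma, and hence the bound \eqref{eq:count}, therefore holds for induced $P$-free families with $t=\delta^kn/6$. For this $t$ the first term of \eqref{eq:count} is $o(N)$, and $\delta$ may be taken arbitrarily small. This gives the upper bound. The lower bound follows from Theorem~\ref{thm:main}, since every $P$-free family is induced $P$-free.\qed

\end{document}
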